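\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Symmetric group subfactors]{A short route to the invariants of symmetric group subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finite factor representation of the infinite symmetric group, the stabilizer of a point generates a subfactor. We give a half-page proof of the theorem of Yamashita and Gohm--K\"ostler that determines when this subfactor is irreducible. The same method computes its index and relative entropy for every Thoma parameter, and reproves Yamashita's criterion for infinite index.
\end{abstract}

\maketitle

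\section{Introduction}

Each extremal character of the infinite symmetric group $S_\infty$ gives a finite factor $M$, in which the stabilizer of a point generates a subfactor $N$. These characters were classified by Thoma~\cite{Th}, and one would like to read off the invariants of $N\subset M$ from his parameters.

The principal result in this direction, due independently to Yamashita~\cite{Ya} and Gohm--K\"ostler~\cite{GK1}, is the list of parameters for which $N'\cap M=\C$. Yamashita proves necessity by a moment computation. His proof of sufficiency goes case by case, and in the main case it rests on Schur--Weyl duality and on the irreducibility of fixed point subfactors for product actions of compact groups. Gohm and K\"ostler identify $N'\cap M$ with the tail algebra of an exchangeable sequence, and compute that algebra by means of the noncommutative de Finetti theorem~\cite{Ko}; see~\cite{GK2} for a shorter account.

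Here we obtain both implications at once (Theorem~\ref{thm:irr}) from a single conjugation by a transposition. The proof uses no model of the representation, no tail algebra and no independence theorem. Besides the definition of the subfactor, it needs only trace preserving conditional expectations and the weak compactness of the unit ball.

The other results of~\cite{Ya} are a description of $N'\cap M$ when $\gamma=0$, a criterion for infinite index, and an entropy estimate. We treat these too. The new observation is that conjugates of the Jones projection converge weakly to an explicit operator (Lemma~\ref{lem:jones}). Taking traces gives the exact index (Theorem~\ref{thm:index}), and then the criterion (Theorem~\ref{thm:faithful}) and the exact entropy (Theorem~\ref{thm:entropy}). We have not found these two exact formulas, for general parameters, in the literature.

Several ingredients are borrowed. Weak limits of transpositions, the device of sending an unused point to infinity, and the spectral reading of the Thoma parameters come from Olshanski~\cite{Ol} and Okounkov~\cite{Ok}. The operator $A$ below is central to both \cite{Ya} and~\cite{GK1}, and formula~\eqref{eq:main} and Corollary~\ref{cor:comm} are due to Gohm and K\"ostler. The contribution of Section~\ref{sec:irr} is their direct derivation.

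\section{Preliminaries}

Let $S_\infty$ be the group of finitely supported permutations of $\{0,1,2,\dots\}$, composed from right to left. We write $S_n$ for the subgroup supported in $\{0,\dots,n-1\}$, and $S_{n\le}$ for the pointwise stabilizer of this set. Put $v_j=(0,j)$ for $j\ge1$.

A Thoma parameter consists of sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\beta_1\ge\beta_2\ge\dots\ge0$ and a number $\gamma\ge0$, with total sum $1$. We record it in the probability measure
\[
\mu=\sum_i\alpha_i\delta_{\alpha_i}+\sum_i\beta_i\delta_{-\beta_i}+\gamma\delta_0
\]
on $[-1,1]$. The associated character $\tau$ is multiplicative over disjoint cycles, and its value on a cycle of length $k+1\ge2$ is
\begin{equation}\label{eq:thoma}
\sum_i\alpha_i^{k+1}+(-1)^k\sum_i\beta_i^{k+1}=\int t^k\,d\mu(t).
\end{equation}
Its GNS representation generates a finite factor $M$ with faithful normal trace $\tau$~\cite{Th}. A permutation and its image in $M$ are denoted by the same letter.

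Let $N_n\subset M$ be the von Neumann algebra generated by $S_{n\le}$, and put $N=N_1$. The shift $i\mapsto i+1$ preserves cycle types, so it induces an isomorphism $M\to N$ taking $N_n$ onto $N_{n+1}$. In particular every $N_n$ is a factor.

Let $E_N$ and $E$ be the $\tau$-preserving conditional expectations of $M$ onto $N$ and $N'\cap M$, respectively. If $x\in N'\cap M$, then $E_N(x)$ is central in $N$, hence equal to $\tau(x)$. Thus
\begin{equation}\label{eq:prod}
\tau(xy)=\tau(x)\tau(y)\qquad(x\in N'\cap M,\ y\in N).
\end{equation}
Pairing with elements of $N'\cap M$ now gives
\begin{equation}\label{eq:E}
E(h)=\tau(h),\qquad E(hzh^{-1})=E(z)\qquad(h\in S_{1\le},\ z\in M).
\end{equation}
All limits of operators below are weak limits of bounded sequences.

\section{Characterization of Irreducibility}\label{sec:irr}

Put $A=E(v_1)$, a self-adjoint contraction. Splitting off the cycle through $0$, we can write any permutation as $h\cdot(0,j_1,\dots,j_k)$, where $k\ge0$ and $h$ fixes $0,j_1,\dots,j_k$.

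\begin{lem}\label{lem:main}
We have $v_n\to A$ and, in the above notation,
\begin{equation}\label{eq:main}
E\bigl(h\cdot(0,j_1,\dots,j_k)\bigr)=\tau(h)A^k.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:E}, $E(v_n)=A$ for all $n$. Each element of $S_{1\le}$ commutes with $v_n$ for large $n$. So any weak cluster point $x$ of $(v_n)$ lies in $N'\cap M$, and $x=E(x)=A$. Hence $v_n\to A$.

Suppose that $g\in S_\infty$ fixes a point $j\ge1$. For large $n$, conjugation by $(j,n)\in S_{1\le}$ takes $gv_j$ to $gv_n$. Therefore
\[
E(gv_j)=\lim_nE(gv_n)=E(gA)=E(g)A.
\]
Apply this $k$ times to $h\cdot(0,j_1,\dots,j_k)=hv_{j_k}\cdots v_{j_1}$, and use $E(h)=\tau(h)$.
\end{proof}

\begin{thm}[{\cite[Theorem 1]{Ya}, \cite[Section 9]{GK1}}]\label{thm:irr}
We have $N'\cap M=\C$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha_1=\dots=\alpha_n=1/n$ for some $n\ge1$;
\item[(b)] $\beta_1=\dots=\beta_n=1/n$ for some $n\ge1$;
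\item[(c)] $\gamma=1$.
\end{enumerate}
In each case the remaining parameters are zero.
\end{thm}

\begin{proof}
The permutations span a $\sigma$-weakly dense subspace of $M$, and $E$ is normal. Hence $A$ generates $N'\cap M=E(M)$, by~\eqref{eq:main}. Taking traces in \eqref{eq:main} with $h=1$ and using \eqref{eq:thoma}, we get $\tau(A^k)=\int t^k\,d\mu$ for all $k$. So $\mu$ is the spectral distribution of $A$.

Thus $N'\cap M=\C$ exactly when $\mu$ is a point mass $\delta_t$. By the definition of $\mu$, this is condition (a) for $t>0$, condition (b) for $t<0$, and condition (c) for $t=0$.
\end{proof}

\subsection{Structure of the relative commutant}

For an atom $t$ of $\mu$, let $p_t$ be the spectral projection $1_{\{t\}}(A)$. Since $\mu$ is purely atomic, the proof above has also shown the following.

\begin{cor}\label{cor:comm}
For every Thoma parameter, $N'\cap M=\bigoplus_t\C p_t$ and $\tau(p_t)=\mu(\{t\})$.
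\end{cor}

For $\gamma=0$, these are the projections that \cite[Theorem 2]{Ya} describes in a tensor product model.

\section{Index of \texorpdfstring{$S_\infty$}{S-infinity} subfactors}

If $\alpha_1=1$ or $\beta_1=1$, then $M=N=\C$ and the theorems of this section are trivial. We exclude these cases, so that $M$ and $N$ are II$_1$ factors.

We use the basic construction of Jones~\cite{Jo}. Regard $M$ as a subspace of $L^2(M)$, on which it acts from the left, and let $R(x)$ be right multiplication by $x$. The factor $R(N)'$ contains $M$, $R(N'\cap M)$, and the projection $e_N$ extending $E_N$. Let $\Tr$ be its normal semifinite trace with $\Tr(e_N)=1$. For a projection $q\in R(N)'$, the number $\Tr(q)$ is the dimension of the right $N$-module $qL^2(M)$. In particular $\Tr(1)=[M:N]$.

Put $A_0=A$ and $A_j=v_jAv_j$ for $j\ge1$. By Lemma~\ref{lem:main}, $A_j=\lim_n(j,n)$. Consequently
\begin{equation}\label{eq:Aj}
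A_j\in N_{j+1}'\cap N_j,\qquad gA_jg^{-1}=A_{g(j)}\quad(g\in S_\infty).
\end{equation}

\begin{lem}\label{lem:jones}
We have $E_N(v_j)=A_j$ for $j\ge1$, and $v_je_Nv_j\to R(A^2)$ as $j\to\infty$.
\end{lem}

\begin{proof}
For $h\in S_{1\le}$ and large $n$, conjugation by $v_n$ takes $hv_j$ to $h\cdot(j,n)$. Hence $\tau(hv_j)=\tau(hA_j)$. As $A_j\in N$, this proves the first claim.

Let $g\in S_\infty$. For large $j$ it fixes $j$, so $v_jgv_j\in S_{1\le}$. The operator $v_je_Nv_j$ then sends the vector $g$ to
\[
v_jE_N\bigl((v_jgv_j)v_j\bigr)=gv_jA_j=gAv_j,
\]
which tends weakly to $gA^2$. The vectors $g$ span a dense subspace of $L^2(M)$, so the second claim follows.
\end{proof}

\begin{thm}\label{thm:index}
If $\gamma>0$, then $[M:N]=\infty$. If $\gamma=0$, then
\[
[M:N]=\sum_{\alpha_i>0}\frac1{\alpha_i}+\sum_{\beta_i>0}\frac1{\beta_i}.
\]
\end{thm}

\begin{proof}
Fix an atom $t$ of $\mu$, and put $q=R(p_t)$ and $x_j=qv_je_Nv_jq$. The projection $q$ commutes with $M$, and $e_Nqe_N=\tau(p_t)e_N$ because $E_N(p_t)=\tau(p_t)$. Together with Lemma~\ref{lem:jones}, this gives
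\[
\Tr(x_j)=\Tr(qe_Nq)=\Tr(e_Nqe_N)=\tau(p_t),\qquad x_j\to t^2q.
\]
If $\Tr(q)<\infty$, then $\Tr$ is a normal functional on $qR(N)'q$, and so $t^2\Tr(q)=\tau(p_t)>0$. If $\Tr(q)=\infty$, then $t=0$, since $t^2q$ has trace at most $\tau(p_t)$ by the lower semicontinuity of $\Tr$. In either case
\begin{equation}\label{eq:dim}
\Tr(R(p_t))=\mu(\{t\})/t^2,
\end{equation}
where the right side is $\infty$ for $t=0$. Now sum over $t$.
\end{proof}

\begin{rmk}
The formula gives the classical value $n^2$ in cases (a) and (b) of Theorem~\ref{thm:irr}. It gives $(\alpha_1\alpha_2)^{-1}$ when $\alpha_1+\alpha_2=1$, in agreement with~\cite{Ya}. Gohm and K\"ostler ask for an efficient computation of the index when discussing the irreducible cases \cite[Section 9]{GK1}. For $\gamma=0$, the identity $E_N(v_1)=A_1$ appears in the tensor product model in \cite[Lemma 3]{Ya}.
\end{rmk}

\begin{thm}[{\cite[Theorem 3]{Ya}}]\label{thm:faithful}
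The trace $\tau$ is faithful on $C^*S_\infty$ precisely when $[M:N]=\infty$.
\end{thm}

\begin{rmk}
This is immediate from Theorem~\ref{thm:index} and Wassermann's theorem that $\tau$ is faithful if and only if $\gamma>0$ or infinitely many parameters are nonzero (\cite{Wa}; see \cite[Theorem 2.5]{LPW}). The following proof avoids Wassermann's theorem. Its first half combines Yamashita's use of the factors $N_n$ with a dimension count like that of \cite[Proposition 2.4]{LPW}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
An injective $*$-homomorphism of $C^*S_n$ is isometric. So $\tau$ is faithful if and only if, for every $n$, the elements of $S_n$ are linearly independent in $M$.

Suppose that $d=[M:N]$ is finite. The index is multiplicative and bounds the dimension of the relative commutant \cite[Chapter 3]{GHJ}, so $\dim(N_n'\cap M)\le d^n$. This algebra contains the image of $S_n$, and $n!>d^n$ for large $n$. Hence $\tau$ is not faithful.

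Suppose that the index is infinite, and fix $n$. By Theorem~\ref{thm:index}, we can choose atoms $t_0,\dots,t_{n-1}$ of $\mu$ that are either pairwise distinct or all zero. Put $P_j=1_{\{t_j\}}(A_j)$ and $P=P_0\cdots P_{n-1}$. By \eqref{eq:Aj} and the shifted forms of \eqref{eq:prod}, $P$ is a projection of trace $\prod_j\mu(\{t_j\})>0$. It suffices to show that $\tau(Pg)=0$ for $1\ne g\in S_n$, for then the vectors $gP$, $g\in S_n$, are nonzero and mutually orthogonal.

If the $t_j$ are distinct, then $gPg^{-1}$ is orthogonal to $P$ by \eqref{eq:Aj}, so $\tau(Pg)=\tau(PgP)=0$. If they are all zero, then $P$ commutes with $S_n$, and after a conjugation we may assume that $g(0)=j\ne0$. Write $g=v_jh$ with $h\in S_{1\le}$. Since $P_0v_j=v_jP_j$, Lemma~\ref{lem:jones} gives $E_N(Pg)=P_1\cdots P_{n-1}A_jP_jh=0$.
\end{proof}

\subsection{Relative Entropy}

Let $\eta(t)=-t\log t$, with $\eta(0)=0$. The relative entropy $H(M\mid N)$ is the supremum of $\sum_j\tau\bigl(\eta(E_N(x_j))-\eta(x_j)\bigr)$ over finite families of positive elements $x_j\in M$ with sum $1$. As in~\cite{Ya}, we use the formula of Pimsner and Popa \cite[Theorem 4.4]{PP}: if $N\subset M$ are II$_1$ factors and $(f_k)$ are minimal projections of $N'\cap M$ with sum $1$, then
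\begin{equation}\label{eq:PP}
H(M\mid N)=\sum_k\tau(f_k)\log\frac{[f_kMf_k:Nf_k]}{\tau(f_k)^2}\in[0,\infty].
\end{equation}

\begin{thm}\label{thm:entropy}
If $\gamma>0$, then $H(M\mid N)=\infty$. If $\gamma=0$, then
\[
H(M\mid N)=2\sum_i\bigl(\eta(\alpha_i)+\eta(\beta_i)\bigr).
\]
\end{thm}

\begin{proof}
The map $x\mapsto\Tr(xR(p_t))$ is a normal tracial weight on the II$_1$ factor $M$, hence a multiple of $\tau$, possibly an infinite one. By \eqref{eq:dim},
\[
[p_tMp_t:Np_t]=\Tr(p_tR(p_t))=\tau(p_t)\Tr(R(p_t))=\tau(p_t)^2/t^2.
\]
Corollary~\ref{cor:comm} and \eqref{eq:PP} now give $H(M\mid N)=\int\log(t^{-2})\,d\mu(t)$, as claimed.
\end{proof}

\begin{rmk}
In \cite[Theorem 4]{Ya} this expression is stated as an upper bound for all parameters, with equality when $\gamma=0$ and neither sequence repeats a nonzero value. Theorem~\ref{thm:entropy} shows that repetitions do not affect the equality, and that the upper bound needs the hypothesis $\gamma=0$. The latter point can be checked directly for $\gamma=1$, where the bound would be $0$. In that case $E_N$ maps each of the $n$ minimal spectral projections of the cycle $(0,1,\dots,n-1)$ to the scalar $1/n$, so $H(M\mid N)\ge\log n$ for every $n$.
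\end{rmk}

\end{document}
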